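\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\val}{\mathrm{val}_{\Gamma_\pi}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the inner rates formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi=(g,f)$ be a finite morphism from an isolated complex surface singularity to $(\C^2,0)$. Cherik's \textit{inner rates formula} ties the inner rates of $\Phi$ to its polar curve and to the dual graph of a good resolution. We derive it from the local coefficient of the logarithmic form $\frac{\dd f}{f}\wedge \dd g$ along an exceptional curve. Integrating this coefficient shows that the inner rates exist, and counting its zeros and poles gives the formula. We also correct an inaccuracy in the estimate by which the inner rates were originally defined.
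\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,0)$ be an isolated complex surface singularity. Its inner rates are rational numbers which measure how fast the various parts of $X$ shrink towards the singular point. They appeared in the work of Birbrair, Neumann and Pichon \cite{BNP}, and Belotto da Silva, Fantini and Pichon showed that they obey a \textit{Laplacian formula} \cite[Theorem 4.3]{BFP}. Cherik \cite{Che22} attached inner rates to every finite morphism $\Phi=(g,f):(X,0)\to(\C^2,0)$ and extended the formula to this setting, where it constrains the position of the polar curve $\Pi_\Phi$. In this paper we give a shorter and more elementary proof of Cherik's theorem, including the existence of the inner rates.

To state the theorem, fix a good resolution $\pi:(X_\pi,E)\to(X,0)$ with dual graph $\Gamma_\pi$. For a component $E_v$ of $E$, write $g_v$ for its genus and $m_v(f)$ for the order of $f\circ\pi$ along it. A star denotes a strict transform, and $(u_1,u_2)$ are the coordinates of $\C^2$. The \textit{inner rate} $q_{g,v}^f$ is the exponent $q$ for which
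\begin{equation}\label{rate}
\dist\big(\gamma_1\cap\{u_2=\epsilon\},\,\gamma_2\cap\{u_2=\epsilon\}\big)=\Theta(\epsilon^{q})
\end{equation}
whenever $\gamma_1,\gamma_2$ are the images under $\Phi\circ\pi$ of two disjoint curvettes of $E_v$ passing close to a general point of $E_v$. Here $\dist$ is the Euclidean distance, and $\Theta(\epsilon^q)$ is a quantity lying between two positive multiples of $\epsilon^q$ for all small $\epsilon>0$.

\begin{theorem}[{The inner rates formula, \cite[Theorem 3.1]{Che22}}]\label{thmA}
For every finite morphism $\Phi=(g,f):(X,0)\to(\C^2,0)$, every good resolution $\pi$ of $(X,0)$ and every vertex $v$ of $\Gamma_\pi$,
\[
\Big(\sum_{i\in V(\Gamma_\pi)}m_i(f)\,q_{g,i}^f\,E_i\Big)\cdot E_v
=\val(v)+2g_v-2+f^*\cdot E_v-\Pi_\Phi^*\cdot E_v .
\]
\end{theorem}

The proof in \cite{BFP}, which covers generic linear projections, is topological. The shortest earlier proof that we know is Cherik's \cite[Sections 2 and 3]{Che22}, which has four steps:
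\begin{enumerate}
\item a local exponent is extracted from the double power series of $g\circ\pi$, and a Jacobian computation shows that the relevant coefficient does not vanish;
\item a chain of neighborhoods shows that this exponent is independent of the point;
\item the adjunction formula is applied to the divisor of $\pi^*(\dd g\wedge\dd f)$;
\item the surplus multiplicities $m_i(f)$ are eliminated by the relation $(f\circ\pi)\cdot E_v=0$.
\end{enumerate}
In \cite[Subsection 1.3]{Che24}, step (i) is kept, and step (ii) is shortened by expressing the exponent through the order of $\pi^*(\dd g\wedge \dd f)$ along $E_v$.

We start instead from the logarithmic form $\frac{\dd f}{f}\wedge\dd g$. Near $E_v=\{x=0\}$ we write its pullback as $h\,x^{a-1}\,\dd x\wedge\dd y$, where $a-1$ is its order along $E_v$. The integer $a$ is global from the outset, so step (ii) disappears. Dividing by $f$ produces the term $f^*\cdot E_v$ and leaves no surplus multiplicities, so step (iv) disappears too. Step (i) becomes one integration of $h$, which shows that $q_{g,v}^f=a/m_v(f)$. Step (iii) becomes a count of the zeros and poles of $h$ on the Riemann surface $E_v$. This count uses only the degrees of the cotangent and conormal bundles of $E_v$, that is, the numbers $2g_v-2$ and $-E_v^2$ which already occur in the statement.

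Several ingredients are due to others. Reading the inner rates on the Jacobian form is Cherik's idea, and our normal form \eqref{normal} sharpens \cite[Remark 2.5]{Che22}. The corresponding link with Mather discrepancies was suggested in \cite[Remark 3.11]{BFP} and proved in \cite[Proposition 4.8]{Rat}. Our count is the Poincar\'e residue computation which classically proves the adjunction formula \cite[Chapter 1, Section 1]{GH}. The logarithmic normalization is the one used for weight functions on Berkovich curves, whose Laplacian was computed by Baker and Nicaise \cite[Theorem 3.2.3]{BN}. None of these results is used below.

Finally, the two sets in \eqref{rate} may contain several points, indexed by roots of unity. For generic projections this is dealt with by Nagy and N\'emethi \cite[Subsection 2.3]{NN} through a comparison of coefficients similar to ours. It is overlooked in \cite[Proposition 2.3]{Che22}, whose statement can fail at isolated points of $E_v$ (Example \ref{counter}). Proposition \ref{exists} gives a corrected statement. The inner rates and Theorem \ref{thmA} are unaffected.

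\section{Resolutions and intersection numbers}\label{section1}

This section fixes the notation and states the classical facts that we use. Throughout, $(X,0)$ is a complex surface germ with an isolated singularity and $\Phi=(g,f):(X,0)\to(\C^2,0)$ is finite.

\begin{defi}
A \textbf{good resolution} is a proper map $\pi:(X_\pi,E)\to(X,0)$ from a smooth surface, biholomorphic over $X\setminus\{0\}$, such that $E=\pi^{-1}(0)$ is a normal crossing divisor with smooth components. The \textbf{dual graph} $\Gamma_\pi$ has a vertex $v\in V(\Gamma_\pi)$ for each component $E_v$ and an edge for each double point of $E$. Thus the \textbf{valency} of $v$ is $\val(v)=\sum_{i\neq v}E_i\cdot E_v$. A \textbf{curvette} of $E_v$ is a germ of smooth curve transverse to $E_v$ at a point lying on no other component.
\end{defi}

The form $\dd f\wedge\dd g$ does not vanish identically on any nonempty open subset of $X\setminus\{0\}$. Otherwise the constant rank theorem would give a fiber of $\Phi$ of positive dimension.

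\begin{defi}
The \textbf{polar curve} $\Pi_\Phi$ is the closure of the zero divisor of $\dd f\wedge \dd g$ on $X\setminus\{0\}$. The \textbf{strict transforms} $\Pi_\Phi^*$ and $f^*$ are the divisors of $\pi^*(\dd f\wedge\dd g)$ and of $f\circ\pi$ with the components of $E$ removed. As in the proofs and examples of \cite{Che22}, they carry their multiplicities.
\end{defi}

\begin{prop}[{See e.g.\ \cite[Chapters 1, 2 and 4]{GH}}]\label{degrees}
Let $C$ be a compact Riemann surface of genus $g_C$ embedded in a smooth complex surface.
\begin{enumerate}
\item The orders of a nonzero meromorphic section of a line bundle on $C$ add up to the degree of the bundle. Degrees add under tensor products.
\item The cotangent bundle $T^*C$ has degree $2g_C-2$, and the conormal bundle $N_C^*$ has degree $-C^2$.
\item If $C$ is not a component of a divisor $D$, then $D\cdot C=\sum_{p\in C}\mathrm{ord}_p(h_p|_C)$, where $h_p$ is a local equation of $D$ at $p$.
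\end{enumerate}
\end{prop}

\section{Existence of the inner rates}\label{section2}

In this section we read the inner rates on the divisor of a logarithmic form. From now on we write $f$ and $g$ for $f\circ\pi$ and $g\circ\pi$. Consider on $X_\pi$ the meromorphic form
\[
\omega=\frac{\dd f}{f}\wedge\dd g .
\]
Away from $E$ its divisor is $\Pi_\Phi^*-f^*$, so we may define integers $a_i$ by
\[
(\omega)=\sum_{i\in V(\Gamma_\pi)}(a_i-1)E_i+\Pi_\Phi^*-f^* .
\]
Fix a vertex $v$ and set
\[
a=a_v,\qquad m=m_v(f),\qquad D=\sum_{i\neq v}(a_i-1)E_i+\Pi_\Phi^*-f^* .
\]
Call a chart $(x,y)$ of $X_\pi$ \textbf{adapted} if $E_v$ is given in it by $x=0$. In every adapted chart,
\begin{equation}\label{local}
\omega=h\,x^{a-1}\,\dd x\wedge\dd y,\qquad\text{where $h$ is a meromorphic local equation of $D$.}
\end{equation}
Let $E_v^\circ$ be obtained from $E_v$ by removing the double points of $E$ and the points of $f^*\cup\Pi_\Phi^*$. Near a point of $E_v^\circ$, the function $h$ is holomorphic and does not vanish.

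\begin{prop}\label{exists}
The integer $a$ is positive, and every point of $E_v^\circ$ lies in an adapted chart $(x,z)$, not necessarily centered at that point, in which
\begin{equation}\label{normal}
f=x^m,\qquad g=Q(x)+x^az,\qquad\text{with $Q$ a polynomial of degree less than $a$.}
\end{equation}
Let $\gamma_1^*,\gamma_2^*$ be curvettes through distinct points $(0,z_1),(0,z_2)$ of such a chart, and put $\gamma_k=\Phi\circ\pi(\gamma_k^*)$.
\begin{enumerate}
\item The points of $\gamma_1^*$ and $\gamma_2^*$ with $x=\epsilon^{1/m}$ have images at distance $\Theta(\epsilon^{a/m})$.
\item If $z_1^m\neq z_2^m$, then \eqref{rate} holds with $q=a/m$.
\end{enumerate}
In particular, every point of $E_v^\circ$ outside a discrete subset has a neighborhood in $E_v$ such that \eqref{rate} holds, with $q=a/m$, for all pairs of disjoint curvettes through that neighborhood.
\end{prop}

\begin{defi}
The exponent in \eqref{rate} is the \textbf{inner rate} $q_{g,v}^f$. By Proposition \ref{exists} it is well defined, and
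\begin{equation}\label{aq}
m_v(f)\,q_{g,v}^f=a_v .
\end{equation}
\end{defi}

\begin{proof}[Proof of Proposition \ref{exists}]
In an adapted chart $(x,y)$ centered at the given point, $f$ is $x^m$ times a unit. Multiplying $x$ by an $m$-th root of this unit, we get $f=x^m$. Then \eqref{local} reads
\[
m\,\frac{\partial g}{\partial y}=x^ah .
\]
Since $g$ vanishes on $\{x=0\}$ and $h$ is a unit, we have $a\geq1$. Write $g(x,0)=Q(x)+x^aR(x)$ with $\deg Q<a$ and $R$ holomorphic. Integrating in $y$ gives \eqref{normal} with
\[
z=R(x)+\frac1m\int_0^yh(x,\eta)\,\dd\eta .
\]
The pair $(x,z)$ is a chart because $\partial z/\partial y=h/m\neq0$.

The curvette $\gamma_k^*$ is transverse to $E_v$, so it is parametrized by $x$. Along it $g$ is a convergent series
\[
G_k(x)=Q(x)+z_kx^a+O(x^{a+1}).
\]
Thus $G_1-G_2$ has order exactly $a$, which proves (i). With $t=\epsilon^{1/m}$, the distance in \eqref{rate} is
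\[
\min_{\zeta^m=\xi^m=1}\big|G_1(\zeta t)-G_2(\xi t)\big| .
\]
The coefficient of $t^a$ in $G_1(\zeta t)-G_2(\xi t)$ is $\zeta^az_1-\xi^az_2$, which is nonzero if $z_1^m\neq z_2^m$. These finitely many series then have order at most $a$, and one of them, $G_1-G_2$, has order $a$. So the minimum is $\Theta(t^a)$, which proves (ii).

The last assertion follows, because $z\mapsto z^m$ is injective near every $z\neq0$, and at most one point of $E_v$ in each chart has $z=0$.
\end{proof}

\begin{rema}
In \cite[Proposition 2.3]{Che22}, the estimate \eqref{rate} is asserted near every point of $E_v^\circ\setminus g^*$. The distance evaluated in the proof given there is the one in (i), for which no point has to be excluded. Both distances give the exponent $a/m$, so our inner rates are those of \cite{Che22}. For the distance between sets, the next example shows that some points must be excluded.
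\end{rema}

\begin{exam}\label{counter}
On $X=\C^2$ with coordinates $(r,s)$, take $f=r^2$ and $g=r^2+r^2s+s^3$, and let $\pi$ be the blowup of the origin. In the chart $(r,s)=(x,xy)$ we have
\[
f=x^2,\qquad g=x^2+x^3(y+y^3),\qquad \omega=2(1+3y^2)\,x^2\,\dd x\wedge\dd y .
\]
Hence $m=2$, $a=3$, and the inner rate is $3/2$. The point $x=y=0$ lies on none of $f^*$, $g^*$ and $\Pi_\Phi^*$. However, $\Phi\circ\pi$ is invariant under $(x,y)\mapsto(-x,-y)$. For every $\alpha\neq0$ the disjoint curvettes $\{y=\alpha\}$ and $\{y=-\alpha\}$ therefore have the same image, and the distance in \eqref{rate} is zero.
\end{exam}

\section{Proof of the inner rates formula}\label{section3}

We now prove Theorem \ref{thmA}, which we restate in its equivalent matrix form.

\begin{thm}[The inner rates formula]\label{formula}
Let $\pi$ be any good resolution of $(X,0)$, with intersection matrix $M_\pi=(E_i\cdot E_j)_{i,j}$. Let $a_{g,\pi}^f$, $K_\pi$, $F_\pi$ and $P_\pi$ be the column vectors whose entries at a vertex $v$ are, respectively,
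\[
m_v(f)\,q_{g,v}^f,\qquad \val(v)+2g_v-2,\qquad f^*\cdot E_v,\qquad \Pi_\Phi^*\cdot E_v .
\]
Then $M_\pi\,a_{g,\pi}^f=K_\pi+F_\pi-P_\pi$.
\end{thm}

\begin{proof}
Fix $v$ and keep the notation of \eqref{local}. Since $E_v$ is smooth, it is covered by adapted charts. In each of them, $\dd y$ is a frame of $T^*E_v$ and $\dd x$ is a frame of $N_{E_v}^*$. Moreover $h|_{E_v}$ is a nonzero meromorphic function, because $E_v$ is not a component of $D$. We claim that the expressions
\[
\sigma=h|_{E_v}\ \dd y\otimes(\dd x)^{\otimes a}
\]
glue to a meromorphic section of $T^*E_v\otimes(N_{E_v}^*)^{\otimes a}$.

Let $(x',y')$ be another adapted chart, with coefficient $h'$. Write $x'=ux$, where $u$ is a unit, and $\dd x'\wedge\dd y'=J\,\dd x\wedge\dd y$. By \eqref{local}, $h=h'u^{a-1}J$. At the points of $E_v$ we have $\dd x'=u\,\dd x$, and hence $J=u\,\partial y'/\partial y$. Therefore, on $E_v$,
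\[
h\,\dd y\otimes(\dd x)^{\otimes a}=h'u^a\,\dd y'\otimes(\dd x)^{\otimes a}=h'\,\dd y'\otimes(\dd x')^{\otimes a},
\]
which proves the claim.

As $h$ is a local equation of $D$, adding up the orders of $\sigma$ with Proposition \ref{degrees} gives
\begin{equation}\label{count}
D\cdot E_v=2g_v-2-a_vE_v^2 .
\end{equation}
By the definition of $D$, the left side equals
\[
\sum_{i\neq v}a_iE_i\cdot E_v-\val(v)+\Pi_\Phi^*\cdot E_v-f^*\cdot E_v .
\]
Hence
\[
\sum_{i\in V(\Gamma_\pi)}a_iE_i\cdot E_v=\val(v)+2g_v-2+f^*\cdot E_v-\Pi_\Phi^*\cdot E_v ,
\]
and $a_i=m_i(f)\,q_{g,i}^f$ by \eqref{aq}.
\end{proof}

\begin{rema}
The curves $f^*$ and $\Pi_\Phi^*$ may be singular or non-reduced, may share components, and may pass through double points of $E$. The finiteness of $\Phi$ was used only to know that $\dd f\wedge\dd g$ vanishes identically on no component of $X$.
\end{rema}

\begin{rema}
Since $(\omega)+E_v=D+a_vE_v$, equality \eqref{count} is the adjunction formula for $E_v$, written with the canonical divisor $(\omega)$. A reader who prefers to quote that formula can skip the construction of $\sigma$.
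\end{rema}

\begin{exam}
In Example \ref{counter}, the exceptional divisor is a single rational curve $E_v$ with $E_v^2=-1$. The polar curve has equation $r(r^2+3s^2)=0$, so $\Pi_\Phi^*\cdot E_v=3$, while $f^*\cdot E_v=2$. Theorem \ref{formula} reads $-2q_{g,v}^f=-2+2-3$, which gives $q_{g,v}^f=3/2$ again.
\end{exam}

\end{document}
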